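\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pistar}{\Pi^{*}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
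\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title{Torsion and universality for filters in the partition lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set partitions of a fixed type $\lambda$ generate a filter in the partition lattice and define an orbit arrangement. Bj\"orner conjectured that the complement of this arrangement has torsion-free cohomology. We disprove the conjecture, and show that every finite simplicial complex has a suspension which is a wedge summand of such a filter. This happens for some $\lambda$ with only four distinct part sizes, and also for almost all $\lambda$. We prove that the conjecture does hold when the resonances among the parts have rank at most one, and fails in rank two. The same universality holds, with retracts in place of summands, for Arnold's strata of complex polynomials with multiple roots. Finally, we answer a question of Shapiro and Welker: the complexes of compositions attached to integer partitions realize every finite homotopy type after suspension, but not before.
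\end{abstract}

\maketitle

\section{Introduction}

In his survey of subspace arrangements, Bj\"orner~\cite{Bjorner} attached to each integer partition $\lambda$ of $n$ an \emph{orbit arrangement}. It has one subspace for each set partition of type $\lambda$, consisting of the vectors that are constant on the blocks. He conjectured that the cohomology groups of the complement are always torsion-free; see~\cite[Conjecture~13.3.2]{Bjorner}. The conjecture holds for the braid arrangement, for the $k$-equal arrangements of Bj\"orner and Welker~\cite{Bjorner_Welker}, and for the arrangement of the $d$-divisible partition lattice, which was shelled by Wachs~\cite{Wachs}. Kozlov~\cite{Kozlov_orbit} proved it for a large class of partitions using lexicographic shellability. He also found partitions whose intersection lattice is not shellable.

Shapiro and Welker~\cite{Shapiro_Welker} studied the real-rooted polynomials whose root multiplicities are a coarsening of $\lambda$. They showed that the one-point compactification of this space is the double suspension of a simplicial complex $\Delta_\lambda$ of compositions. They raised the possibility that every finite CW complex is homotopy equivalent to some $\Delta_\lambda$, and Kozlov~\cite{Kozlov_hyperbolic} computed the homology for further families. The study of the corresponding spaces of complex polynomials goes back to Arnold~\cite{Arnold}. Sundaram and Welker~\cite{Sundaram_Welker} conjectured that their compactifications have the rational homology of a sphere, and Kozlov~\cite{Kozlov_rational} gave a counterexample.

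Ehrenborg and Readdy~\cite{Ehrenborg_Readdy} and Ehrenborg and Jung~\cite{Ehrenborg_Jung} treated filters generated by knapsack partitions, where different sub-multisets of parts have different sums. Ehrenborg and Hedmark~\cite{Ehrenborg_Hedmark} went on to express the homotopy type of a general filter with restricted block sizes in terms of the links in a complex of compositions. For the filter generated by the type $\lambda$ this complex is $\Delta_\lambda$. Their theorem leaves open what the links can be.

In this paper we show that, up to suspension, they can be anything. We first observe that Bj\"orner's conjecture fails for $\lambda=\{10,9,\ldots,1\}$; see Proposition~\ref{proposition_staircase}. Our main result, Theorem~\ref{theorem_main}, is that for every finite simplicial complex $K$ there is a partition $\lambda$ with four distinct part sizes such that a link in $\Delta_\lambda$ is homotopy equivalent to the double suspension of $K$. Hence every finite abelian group occurs in the cohomology of an orbit arrangement complement. The proof encodes $K$ in the solutions of a subset sum problem, and then turns that problem into a packing problem. Theorem~\ref{theorem_almost_all} shows that this behavior is typical: for fixed $K$ it occurs for all but a fraction $e^{-\gamma\sqrt{n}}$ of the partitions of $n$.

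We also locate the point where the conjecture breaks down. The equalities between sums of parts of $\lambda$ generate a lattice, whose rank we call the resonance rank. Knapsack partitions have rank zero, and the partitions of the main theorem have rank at most two. In Theorem~\ref{theorem_rank_one} we prove the conjecture in rank at most one. This covers all partitions with two part sizes, including non-shellable cases.

In Sections~\ref{section_homotopy_type} and~\ref{section_polynomials} we turn to spaces of polynomials. The answer to the question of Shapiro and Welker is negative, since the fundamental group of $\Delta_\lambda$ is free or cyclic. However, Theorem~\ref{theorem_exact} shows that every finite complex has a suspension homotopy equivalent to some $\Delta_\lambda$. Theorem~\ref{theorem_Arnold} gives universality for Arnold's strata, and implies that the Sundaram--Welker conjecture fails for almost all partitions.

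Other related work includes the use of bar complexes for intervals in monoids by Laudal and Sletsj{\o}e~\cite{Laudal_Sletsjoe}, and for diagonal arrangements by Peeva, Reiner and Welker~\cite{Peeva_Reiner_Welker}. The idea that a few item sizes can encode a hard packing problem, provided the bin sizes vary, appears in the work of Kouteck\'y and Zink~\cite{Koutecky_Zink} on scheduling.

Some open questions are collected in the last section.

\section{Partitions, packings and resonances}

We view an integer partition as a multiset and write multiplicities as exponents. The union of multisets adds multiplicities, and $\|P\|$ denotes the sum of the elements of $P$. Once the distinct part sizes $a_1,\ldots,a_r$ of $\lambda$ are listed, we identify a sub-multiset with its vector of multiplicities in $\N^r$.

A composition $\vec{c}=(c_1,\ldots,c_k)$ of $n$ has $|\vec{c}\,|=k$ parts. We identify it with the subset $\{c_1,c_1+c_2,\ldots,c_1+\cdots+c_{k-1}\}$ of $[n-1]$, so that $(n)$ is the empty set. Concatenation of compositions is denoted by $\circ$.

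\begin{definition}
A \emph{packing} of $\lambda$ into $\vec{c}$ is a list $(P_1,\ldots,P_k)$ of multisets with union $\lambda$ such that $\|P_i\|=c_i$. We call the parts of $\vec{c}$ the \emph{bins}. The compositions that admit a packing of $\lambda$ form the simplicial complex $\Delta_\lambda$.
\end{definition}

To refine $\vec{c}$ is to choose a composition of each bin. Hence the link of $\vec{c}$ is a union of joins,
\begin{equation}
\link_{\vec{c}}(\Delta_\lambda)=\bigcup_{(P_1,\ldots,P_k)}\Delta_{P_1}*\cdots*\Delta_{P_k},
\label{equation_link}
\end{equation}
taken over all packings into $\vec{c}$. Here the $i$th factor lives on its own copy of $[c_i-1]$.

Let $\Sub(\lambda)$ be the poset of non-empty proper sub-multisets of $\lambda$, and let $\triangle(\cdot)$ denote the order complex. Taking sums gives a simplicial map $\triangle(\Sub(\lambda))\to\Delta_\lambda$. It is injective on each simplex, and the simplices above a composition correspond to its packings.

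\begin{lemma}
\label{lemma_sub}
Let $\lambda$ have $\ell$ parts. Then $\triangle(\Sub(\lambda))$ is a sphere of dimension $\ell-2$ if the parts are distinct, and is contractible otherwise.
\end{lemma}
\begin{proof}
In the first case we have the proper part of a Boolean algebra. In the second case, forgetting multiplicities is an order preserving and decreasing retraction onto a subposet with a maximum.
\end{proof}

In particular, $\Delta_\lambda$ is connected when $\ell\geq 3$.

\begin{definition}
A \emph{resonance} of $\lambda$ is a difference $P-P'\in\Z^r$ of two sub-multisets with $\|P\|=\|P'\|$. The \emph{resonance rank} of $\lambda$ is the rank of the subgroup of $\Z^r$ generated by the resonances.
\end{definition}

The word resonance is taken from~\cite{Shapiro_Welker,Kozlov_hyperbolic}. Since all resonances are orthogonal to $(a_1,\ldots,a_r)$, the resonance rank is at most $r-1$.

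\section{Topological considerations}

All homology and cohomology groups have integer coefficients, and $\Sigma^N$ denotes the $N$-fold suspension. The letter $K$ always denotes a non-empty finite simplicial complex.

Let $\lambda$ be a partition of $n$ with at least two parts, not all equal to $1$. Write $\M_\lambda(\R)$ and $\M_\lambda(\C)$ for the complements of the orbit arrangement in $\R^n$ and $\C^n$. The intersection lattice $\Pi_\lambda$ consists of $\hz$ and all joins of set partitions of type $\lambda$. For either field, the formula of Goresky and MacPherson~\cite{Goresky_MacPherson} reads
\begin{equation}
\rH^{i}(\M_\lambda)\cong\bigoplus_{\pi\in\Pi_\lambda-\{\hz\}}\rH_{\codim(\pi)-2-i}(\triangle(\hz,\pi)),
\label{equation_GM}
\end{equation}
where $\codim$ is the real codimension and $(\hz,\pi)$ is the open interval in $\Pi_\lambda$.

Let $\Pistar_\lambda$ be the filter in the partition lattice generated by the set partitions of type $\lambda$. Sending $\pi$ to the join of the partitions of type $\lambda$ below it is a decreasing retraction. Hence $\Pistar_\lambda-\{\ho\}$ and $\Pi_\lambda-\{\hz,\ho\}$ have homotopy equivalent order complexes.

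Let $\beta_n(\vec{c}\,)$ be the number of permutations of $[n]$ with descent composition $\vec{c}$, and let $\beta^*_n(\vec{c}\,)$ be the number of those that fix $n$. The first number is always positive. The second is positive when the last part of $\vec{c}$ is at least $2$. The next result combines Theorems~6.3 and~14.1 of~\cite{Ehrenborg_Hedmark}, the first of which is due to Ehrenborg and Jung.

\begin{theorem}[Ehrenborg--Hedmark]
\label{theorem_EH}
If $\Delta_\lambda$ is connected, then $\triangle(\Pistar_\lambda-\{\ho\})$ is homotopy equivalent to the wedge, over all $\vec{c}\in\Delta_\lambda$, of $\beta^*_n(\vec{c}\,)$ copies of $\Sigma^{|\vec{c}\,|-1}\link_{\vec{c}}(\Delta_\lambda)$.
\end{theorem}

We need a companion statement for the complements. It follows from a theorem of Davis~\cite{Davis}. We include the short proof, which uses the same chain map as~\cite{Ehrenborg_Hedmark}.

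\begin{proposition}
\label{proposition_complement}
As ungraded abelian groups,
$$
\rH^*(\M_\lambda(\C))\cong\rH^*(\M_\lambda(\R))\cong\bigoplus_{\vec{c}\in\Delta_\lambda}\rH_*(\link_{\vec{c}}(\Delta_\lambda))^{\oplus\beta_n(\vec{c}\,)}.
$$
\end{proposition}
\begin{proof}
The first isomorphism follows from~\eqref{equation_GM}. The ordered set partitions of $[n]$ are the faces of the Coxeter complex, which is a sphere. Those with type in $\Delta_\lambda$ form a subcomplex $Q$, whose complement in the sphere is homotopy equivalent to $\M_\lambda(\R)$. By Alexander duality it suffices to compute $\rH_*(Q)$.

Let $\sigma(\alpha,\vec{d}\,)$ be the face obtained by cutting the permutation $\alpha$ into blocks of sizes $\vec{d}$. Each face of type $\vec{d}$ arises from exactly one $\alpha$ whose descent composition $\vec{c}$ is a face of $\vec{d}$, namely the one with the fewest inversions. For such a pair form the chain $\sum_\gamma(-1)^\gamma\sigma(\alpha\gamma,\vec{d}\,)$, where $\gamma$ runs over the group generated by the transpositions $(j,j+1)$ with $j$ a descent of $\alpha$. For $\gamma\neq 1$ the permutation $\alpha\gamma$ has fewer inversions than $\alpha$. So these chains form a $\Z$-basis, by unitriangularity.

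In the boundary of such a chain, merging two blocks across a descent $j$ gives zero, since the terms for $\gamma$ and $\gamma\cdot(j,j+1)$ cancel. Thus the chains with a fixed $\alpha$ span a shifted copy of the augmented chain complex of $\link_{\vec{c}}(\Delta_\lambda)$.
\end{proof}

Bj\"orner's conjecture for $\lambda$, over either field, is therefore equivalent to the statement that all links in $\Delta_\lambda$ have torsion-free homology.

\section{The staircase partition}

The faces of the $5\times5$ chessboard complex are the placements of non-attacking rooks on a $5\times 5$ board. Its second homology group is $\Z/3\Z$; see~\cite{BLVZ,Shareshian_Wachs}.

\begin{proposition}
\label{proposition_staircase}
For the partition $\lambda=\{10,9,\ldots,1\}$ of $55$, the groups $H^{46}(\M_\lambda(\R))$ and $H^{100}(\M_\lambda(\C))$ have $\Z/3\Z$ as a direct summand.
\end{proposition}
\begin{proof}
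Let $\vec{c}=(11,11,11,11,11)$. In any packing the bin containing $10$ is $\{10,1\}$. Then the bin containing $9$ must be $\{9,2\}$, and so on. Thus the packings are the orderings of the five pairs $\{a,11-a\}$.

By~\eqref{equation_link}, the link of $\vec{c}$ has the vertices $(i,a)\in[5]\times[10]$. A set of vertices is a face when they use distinct bins $i$ and distinct pairs $\{a,11-a\}$. The map $(i,a)\mapsto(i,\min(a,11-a))$ retracts the link onto the $5\times 5$ chessboard complex. By Theorem~\ref{theorem_EH}, the group $\Z/3\Z$ is a summand of $\rH_6(\triangle(\Pistar_\lambda-\{\ho\}))$. Now take the term $\pi=\ho$ in~\eqref{equation_GM}, which has codimension $54$ over $\R$ and $108$ over $\C$.
\end{proof}

\section{Subset sums}

Our first step toward universality is to encode a complex in a single linear equation.

\begin{proposition}
\label{proposition_subset_sum}
For every complex $K$ there are distinct integers $j_1,\ldots,j_k\geq2$ and an integer $J$ such that the set $Z=\{z\in\{0,1\}^k: j\cdot z=J\}$ has the following properties.
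\begin{itemize}
\item[(i)] It is non-empty, and every $z\in Z$ has exactly $k/2$ ones.
\item[(ii)] If $X_i^0,X_i^1$ for $i\in[k]$ are contractible complexes on pairwise disjoint vertex sets, then
$$\bigcup_{z\in Z}X_1^{z_1}*\cdots*X_k^{z_k}\simeq\Sigma^2K.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $V$ be the vertex set of $K$ and let $W=V\cup\{p,q\}$, where $p$ and $q$ are new. Let $\mathcal{N}$ be the complex of all $A\subseteq W$ such that $\{p,q\}\not\subseteq A$ or $A\cap V\in K$. It is the union of two contractible complexes: the join of the simplex on $V$ with the two points $p,q$, and the join of $K$ with the edge $pq$. They intersect in $\Sigma K$, so $\mathcal{N}\simeq\Sigma^2K$.

Let $A_1,\ldots,A_k$ be a list containing twice each set $A$ such that both $A$ and $W-A$ are faces of $\mathcal{N}$. The list is closed under complement. It contains $\{p,q\}$ and every set with exactly one of $p$ and $q$. It also contains every facet of $\mathcal{N}$, since a facet contains $p$ or $q$. For $w\in W$ define $z^w\in\{0,1\}^k$ by setting $z^w_i=1$ exactly when $w\in A_i$. Each $z^w$ has $k/2$ ones.

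We claim that the $z^w$ are the only $0/1$ vectors in their affine span. Suppose that $\sum_w\alpha_wz^w$ is such a vector, with $\sum_w\alpha_w=1$. Then $\sum_{w\in A}\alpha_w\in\{0,1\}$ for every $A$ in the list. The sets $\{p\}$, $\{q\}$ and $\{p,q\}$ show that $\alpha_p,\alpha_q\in\{0,1\}$ and that one of them vanishes, say $\alpha_p$. The sets $\{v,p\}$ then give $\alpha_v\in\{0,1\}$ for all $v\in V$. So one coefficient is $1$ and the others are $0$, as claimed.

Let $H$ be the space of all $j\in\Q^k$ such that $j\cdot z^w$ does not depend on $w$. By the claim, for any other $0/1$ vector $z$ the functional $j\mapsto j\cdot(z-z^p)$ is non-zero on $H$. For $i\neq l$ the functional $j_i-j_l$ is also non-zero on $H$, since $H$ contains $e_i-e_{i'}$, where $A_{i'}$ is the other copy of $A_i$. Finally, $H$ contains $(1,\ldots,1)$. Hence we may choose a positive vector $j\in H$ at which none of these functionals vanishes. Scale it to have integer entries at least $2$, and put $J=j\cdot z^p$. Then $Z=\{z^w:w\in W\}$, which proves (i).

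The complex in (ii) is covered by joins indexed by $w\in W$. The intersection of those indexed by a non-empty set $B$ is the join of the $X_i^1$ with $B\subseteq A_i$ and the $X_i^0$ with $B\subseteq W-A_i$. It is contractible if $B$ lies in a member of the list, and is empty otherwise. So the nerve of the cover is $\mathcal{N}$, and (ii) follows from the nerve theorem.
\end{proof}

\section{The main theorem}
\label{section_main}

Fix $K$, and take $j_1,\ldots,j_k$, $J$ and $Z$ from Proposition~\ref{proposition_subset_sum}. Let $D=1+\max_i j_i$ and choose an integer $M>kD(D+1)$. Our four part sizes are
$$M,\qquad M+1,\qquad M+D,\qquad M+D+1.$$
For $2\leq j\leq D-1$ define two partitions of $D(M+j)$, each with $D$ parts:
$$
P^0_j=\{M^{D-j},(M+D)^{j}\},\qquad P^1_j=\{(M+1)^{D+1-j},(M+D+1)^{j-1}\}.
$$

\begin{lemma}
\label{lemma_two_options}
The only partitions of $D(M+j)$ into the four sizes are $P^0_j$ and $P^1_j$. The complexes $\Delta_{P^0_j}$ and $\Delta_{P^1_j}$ are contractible and have no common vertex.
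\end{lemma}
\begin{proof}
Since $M>D^2$, we have $(D-1)(M+D+1)<D(M+j)<(D+1)M$. So such a partition has exactly $D$ parts. Let $\alpha_0,\ldots,\alpha_3$ be the multiplicities of the four sizes, in increasing order. Subtracting $DM$ gives $\alpha_1+D\alpha_2+(D+1)\alpha_3=jD$. Thus $D$ divides $\alpha_1+\alpha_3$, which must be $0$ or $D$. These two cases give $P^0_j$ and $P^1_j$.

Suppose that two different sub-multisets of $P^\epsilon_j$ had the same sum. Replacing one by the other would give a new partition of $D(M+j)$ into the same two sizes, which is impossible. Hence $\Delta_{P^\epsilon_j}\cong\triangle(\Sub(P^\epsilon_j))$. As $D\geq3$, some part is repeated, and Lemma~\ref{lemma_sub} gives contractibility. In the same way, a common vertex would give a partition of $D(M+j)$ that uses sizes from both $P^0_j$ and $P^1_j$.
\end{proof}

\begin{theorem}
\label{theorem_main}
For every complex $K$ there is a partition $\lambda$, with four distinct part sizes and resonance rank at most two, and a composition $\vec{c}\in\Delta_\lambda$ such that
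$$\link_{\vec{c}}(\Delta_\lambda)\simeq\Sigma^2K.$$
Consequently, a suspension of $K$ is a wedge summand of $\triangle(\Pistar_\lambda-\{\ho\})$ up to homotopy, and $\rH_*(K)$ is a direct summand of the ungraded cohomology of both $\M_\lambda(\R)$ and $\M_\lambda(\C)$.
\end{theorem}
\begin{proof}
Let $c_i=D(M+j_i)$. For $z\in\{0,1\}^k$ put $\lambda(z)=P^{z_1}_{j_1}\cup\cdots\cup P^{z_k}_{j_k}$. The four multiplicities in $\lambda(z)$ depend only on $\sum_iz_i$ and $j\cdot z$. Hence $\lambda(z)$ is the same partition $\lambda$ for all $z\in Z$. All four sizes occur in it, since $z$ has both zeros and ones. Conversely, the multiplicity of $M+D$ in $\lambda(z)$ is $\sum_ij_i-j\cdot z$, so $\lambda(z)=\lambda$ forces $z\in Z$.

By Lemma~\ref{lemma_two_options}, the packings of $\lambda$ into $\vec{c}$ are therefore the lists $(P^{z_1}_{j_1},\ldots,P^{z_k}_{j_k})$ with $z\in Z$. The same lemma shows that the union~\eqref{equation_link} has the form in Proposition~\ref{proposition_subset_sum}(ii). So the link is homotopy equivalent to $\Sigma^2K$.

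The partition $\lambda$ has $kD$ parts and $M>kD(D+1)$, so sub-multisets with the same sum have the same number of parts. Thus the resonances are orthogonal to two independent vectors in $\Z^4$, and the rank is at most two. The consequences follow from Theorem~\ref{theorem_EH} and Proposition~\ref{proposition_complement}.
\end{proof}

\section{Almost all partitions}

Write $s\lambda$ and $s\vec{c}$ for the result of multiplying all parts by a positive integer $s$.

\begin{definition}
A partition $\mu$ is an \emph{extension} of $\lambda$ if $\mu=\nu\cup s\lambda$ for some $s$, where no part of $\nu$ is the sum of a sub-multiset of $s\lambda$. We allow $\nu$ to be empty, and let $\vec{\nu}$ be a composition listing its parts.
\end{definition}

\begin{lemma}
\label{lemma_extension}
Let $\mu=\nu\cup s\lambda$ be an extension of $\lambda$ and let $\vec{c}\in\Delta_\lambda$. In every packing of $\mu$ into $\vec{\nu}\circ s\vec{c}$, each bin of $\vec{\nu}$ contains a single part. Hence $\link_{\vec{\nu}\circ s\vec{c}}(\Delta_\mu)\cong\link_{\vec{c}}(\Delta_\lambda)$.
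\end{lemma}
\begin{proof}
Suppose not, and let $e$ be the smallest size of a bin of $\vec{\nu}$ containing several parts. The smaller bins of $\vec{\nu}$ use up all parts of $\nu$ that are less than $e$. So this bin is filled with parts of $s\lambda$, contradicting the definition. The statement about links now follows from~\eqref{equation_link}.
\end{proof}

\begin{lemma}
\label{lemma_random}
For every partition $\lambda$ there is a constant $\gamma>0$ such that, for large $n$, all but a fraction $e^{-\gamma\sqrt{n}}$ of the partitions of $n$ are extensions of $\lambda$.
\end{lemma}
\begin{proof}
We use the model of Fristedt~\cite{Fristedt}. Let $x=e^{-\pi/\sqrt{6n}}$. Choose the multiplicities of $1,2,\ldots$ independently, giving $i$ the multiplicity $m$ with probability $(1-x^i)x^{im}$. Conditioned on having sum $n$, the resulting partition is uniform. The probability of this condition is asymptotic to $(96n^3)^{-1/4}$, so it exceeds $1/n$ for large $n$.

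Let $n_0=\|\lambda\|$. For an integer $s$ with $\sqrt{n}\leq s<(1+1/n_0)\sqrt{n}$, let $E_s$ be the event that, for each $i\in[n_0]$, the multiplicity of $is$ equals the multiplicity of $i$ in $\lambda$. If $E_s$ occurs, we have an extension of $\lambda$.

The sets $\{s,2s,\ldots,n_0s\}$ are pairwise disjoint, since $is=i's'$ with $i<i'\leq n_0$ would give $s/s'>1+1/n_0$. So the events $E_s$ are independent. Each has probability at least $(1-x^s)^{n_0}x^{sn_0}$. This is bounded below by a constant $\eta>0$, because $e^{-2\pi/\sqrt6}\leq x^s\leq e^{-\pi/\sqrt6}$. The fraction of partitions of $n$ for which no $E_s$ occurs is therefore at most $n(1-\eta)^{\sqrt{n}/n_0-1}$.
\end{proof}

Apply these two lemmas to the partition of Theorem~\ref{theorem_main}. The last part of $\vec{\nu}\circ s\vec{c}$ is at least $2$, so Theorem~\ref{theorem_EH} and Proposition~\ref{proposition_complement} give the next result.

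\begin{theorem}
\label{theorem_almost_all}
For every complex $K$ there is a constant $\gamma>0$ such that, for large $n$, the following holds for all but a fraction $e^{-\gamma\sqrt{n}}$ of the partitions $\mu$ of $n$. A suspension of $K$ is a wedge summand of $\triangle(\Pistar_\mu-\{\ho\})$ up to homotopy, and $\rH_*(K)$ is a direct summand of the ungraded cohomology of both $\M_\mu(\R)$ and $\M_\mu(\C)$.
\end{theorem}

\begin{corollary}
Any given finite abelian group is a direct summand of a cohomology group of $\M_\mu(\R)$ and of $\M_\mu(\C)$ for almost all $\mu$. Moreover, almost no lattice $\Pi_\mu$ is shellable.
\end{corollary}
\begin{proof}
Let $K$ be a Moore space for the group, and recall that a shellable complex has free homology.
\end{proof}

\section{Resonance rank one}

We now show that rank two in Theorem~\ref{theorem_main} cannot be lowered.

\begin{theorem}
\label{theorem_rank_one}
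If $\lambda$ has resonance rank at most one, then every link in $\Delta_\lambda$ has free homology. Hence Bj\"orner's conjecture holds for $\lambda$. In particular, it holds for all partitions with at most two distinct part sizes.
\end{theorem}

Let $a=(a_1,\ldots,a_r)$ list the part sizes, and let $m\in\N^r$ be the vector of multiplicities. Choose a non-zero $u\in\Z^r$ with $a\cdot u=0$ such that all resonances lie in $\Z u$. In rank zero we may first add a size of multiplicity zero to ensure that $u$ exists. Write $u=u^+-u^-$, where $u^+,u^-\in\N^r$ have disjoint supports. Both are non-zero.

Let $\Lambda$ be the image of $\N^r$ in $\Z^r/\Z u$. The lifts to $\N^r$ of an element $g\in\Lambda$ are the vectors
$$g^\circ+iu^++(j(g)-i)u^-,\qquad 0\leq i\leq j(g),$$
for a unique integer $j(g)\geq0$ and a unique $g^\circ\in\N^r$ with $g^\circ\not\geq u^+$ and $g^\circ\not\geq u^-$.

Put $S=\Z[s,t]$ and
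$$R=S[x_1,\ldots,x_r,w]\big/\big(x^{u^+}-sw,\;x^{u^-}-tw\big).$$
The two relations have coprime leading monomials $x^{u^+}$ and $x^{u^-}$. Hence they form a regular sequence, and $R$ is a free $S$-module with basis $y_g=x^{g^\circ}w^{j(g)}$ for $g\in\Lambda$. The product $y_gy_{g'}$ equals $y_{g+g'}$ times a monomial in $s$ and $t$. Grade $R$ by $\Z^r\oplus\Z\omega$, giving $x_i,w,s,t$ the degrees $e_i$, $\omega$, $u^+-\omega$, $u^--\omega$. Setting $\omega=u^+=u^-$ gives a coarser grading by $\Lambda$, in which $s$ and $t$ have degree zero.

Let $B$ be the normalized bar complex of the augmented $S$-algebra $R\to S=R/(x,w)$. Its component $B_g$ has an $S$-basis consisting of the words $y_{h_1}\otimes\cdots\otimes y_{h_l}$, where the $h_i\in\Lambda$ are non-zero and have sum $g$.

\begin{lemma}
\label{lemma_bar}
Let $\vec{c}\in\Delta_\lambda$, and let $g_1,\ldots,g_k\in\Lambda$ be the classes of the bins in a packing. The augmented chain complex of $\link_{\vec{c}}(\Delta_\lambda)$ is, up to a shift, the degree $m$ part of $B_{g_1}\otimes_S\cdots\otimes_SB_{g_k}$.
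\end{lemma}
\begin{proof}
The element $s^\alpha t^\beta y_{h_1}\otimes\cdots\otimes y_{h_l}$ has degree $m$ exactly when $\alpha+\beta=\sum_ij(h_i)$ and $\sum_ih_i^\circ+\alpha u^++\beta u^-=m$. For a given word there is at most one solution $(\alpha,\beta)$ in $\N^2$. There is one exactly when the $h_i$ have lifts with sum $m$, that is, when the word comes from a packing of $\lambda$.

Sub-multisets with the same sum have the same class in $\Lambda$. So these words correspond bijectively to the compositions in $\Delta_\lambda$. Those that are concatenations of words with sums $g_1,\ldots,g_k$ correspond to the refinements of $\vec{c}$. The bar differential merges adjacent letters with alternating signs, so it agrees with the simplicial boundary.
\end{proof}

We use Tate's resolution~\cite[Theorem~4]{Tate}. Let $\xi_1,\xi_2,\ldots$ and $f_1,f_2,\ldots$ be finite regular sequences in a Noetherian ring $A$, with $f_l=\sum_ib_{li}\xi_i$. Then $A/(\xi)$ has a free resolution over $A/(f)$ with exterior generators $X_i$ of degree one and divided power generators $U_l$ of degree two, where $dX_i=\xi_i$ and $dU_l=\sum_ib_{li}X_i$. Any two graded free resolutions of $S$ over $R$ are homotopy equivalent. Thus in Lemma~\ref{lemma_bar} we may replace $B$ by the Tate resolution tensored with $S$.

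\begin{proof}[Proof of Theorem~\ref{theorem_rank_one}]
First assume that neither $u^+$ nor $u^-$ is a unit vector. The Tate complex over $S$ has exterior generators $X_1,\ldots,X_r,W$ of degrees $e_1,\ldots,e_r,\omega$, and divided power generators $U,U'$ of degrees $u^+,u^-$. The differential is given by $dX_i=dW=0$, $dU=-sW$ and $dU'=-tW$.

So the complex is the direct sum of the complexes $X_AT_j$, for $A\subseteq[r]$ and $j\geq0$, where $X_A=\prod_{i\in A}X_i$ and $T_j$ has the basis
$$U^{(i)}U'^{(j-i)}\quad(0\leq i\leq j),\qquad WU^{(i)}U'^{(j-i-1)}\quad(0\leq i<j).$$
View these as the vertices $i$ and the edges $[i,i+1]$ of the path $[0,j]$. After a change of signs, the differential is the coboundary map of the path, with coefficients $s$ and $t$.

The complex of Lemma~\ref{lemma_bar} now splits into shifted copies of graded parts of the complexes $T_{j_1}\otimes_S\cdots\otimes_ST_{j_k}$. The degrees that occur have the form $pu^++qu^-$, for integers $p,q$ with $p+q=j_1+\cdots+j_k$. A basis element of the tensor product is a cell $\prod_l[i_l,i_l+\epsilon_l]$ of the box $\prod_l[0,j_l]$, where $\epsilon_l\in\{0,1\}$. Its multiple by $s^\alpha t^\beta$ has the required degree when
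$$\alpha=p-\sum_li_l\qquad\text{and}\qquad\beta=\sum_l(i_l+\epsilon_l)-p.$$
Hence a cell contributes exactly when it meets the hyperplane where the coordinates sum to $p$. The graded part is therefore the cochain complex of the box relative to the cells missing this hyperplane.

The missing cells form two disjoint subcomplexes, one below the hyperplane and one above. The lower one is empty if $p\leq0$, and otherwise is star-shaped about the origin. Similarly, the upper one is empty if $q\leq0$, and otherwise is contractible. So the total relative cohomology is $\Z$ if $p=q=0$ or $p,q\geq1$, and is zero in all other cases.

Now assume that one of $u^\pm$ is a unit vector, say $u^+=e_1$. Then $u^-$ is not, since the sizes are distinct. Eliminating $x_1$ gives $R=S[x_2,\ldots,x_r,w]/(x^{u^-}-tw)$. We argue as before, but now $T_0=S$, and for $j\geq1$ the complex $T_j$ has just the two basis elements $U'^{(j)}$ and $WU'^{(j-1)}$. A basis element of the tensor product is a subset $E$ of $\{l:j_l>0\}$, recording the factors that contain $W$. It contributes in degree $pu^++qu^-$ exactly when $0\leq p\leq|E|$. Thus the graded part, if non-zero, is the augmented cochain complex of a simplex with the terms $|E|<p$ removed. Its cohomology is concentrated in its first term, where it is a subgroup of a free group.

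In both cases the link has free homology, and Proposition~\ref{proposition_complement} completes the proof.
\end{proof}

\begin{example}
Let $\lambda=\{3^2,2^3\}$ and let $\pi$ have type $\{6,6\}$. The open interval $(\hz,\pi)$ in $\Pi_\lambda$ has two components, according to which block receives the two parts $3$. Both have positive dimension. Hence $\Pi_\lambda$ is not shellable, although Theorem~\ref{theorem_rank_one} applies.
\end{example}

\section{The homotopy type of $\Delta_\lambda$}
\label{section_homotopy_type}

So far we have studied links. We now consider the question of Shapiro and Welker~\cite[Section~4]{Shapiro_Welker}, which concerns $\Delta_\lambda$ itself. If $\lambda$ has at most three parts, then $\Delta_\lambda$ has dimension at most one. Together with the next lemma, this shows that no $\Delta_\lambda$ is homotopy equivalent to a torus.

\begin{lemma}
\label{lemma_cyclic}
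If $\lambda$ has at least four parts, then the fundamental group of $\Delta_\lambda$ is cyclic.
\end{lemma}
\begin{proof}
The complex $\triangle(\Sub(\lambda))$ is simply connected by Lemma~\ref{lemma_sub}. Let $P,P'\in\Sub(\lambda)$ have the same sum. Take a path from a base point to $P$ and a path from $P'$ back to the base point. Their images form a loop in $\Delta_\lambda$, whose class $\gamma(P,P')$ does not depend on the paths. These classes generate the fundamental group, since every edge of $\Delta_\lambda$ lifts. We have $\gamma(P,P')\gamma(P',P'')=\gamma(P,P'')$.

Let $P\neq P'$. If their componentwise minimum is non-zero, then the edges joining it to $P$ and to $P'$ have the same image, so $\gamma(P,P')=1$. The same holds if their componentwise maximum is not $\lambda$. Thus $\gamma(P,P')\neq1$ forces $P'=\lambda-P$ and $\|P\|=n/2$. If a third sub-multiset $P''$ has sum $n/2$, then $\gamma(P,P')=\gamma(P,P'')\gamma(P'',P')=1$. So there is at most one non-trivial generator, up to inversion.
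\end{proof}

After suspension there is no obstruction.

\begin{theorem}
\label{theorem_exact}
For every complex $K$ there are a partition $\lambda$ and an integer $N$ such that $\Delta_\lambda\simeq\Sigma^NK$.
\end{theorem}

Let $V$ be the vertex set of $K$, and put $V^\pm=\{\pm e_v:v\in V\}\subseteq\Z^V$. The \emph{double} $K^{(2)}$ is the complex of all $W\subseteq V^\pm$ such that $\{v: e_v\in W\text{ and }-e_v\in W\}$ is a face of $K$. It is obtained by applying the simplicial wedge of Provan and Billera~\cite{Provan_Billera} at each vertex, so it is homeomorphic to $\Sigma^{|V|}K$. Doubling also doubles the size of each minimal non-face. We may take $K$ not to be a simplex. After doubling three times, we may also assume that every subset of $V$ with at most $12$ elements is a face.

Let $\Phi$ be the set of vectors $\phi\in\{-1,0,1\}^V$ whose zero set is a face of $K$. Call $\phi$ \emph{full} if it has no zeros. Put $m_\phi=1$ if $\phi$ is full and $m_\phi=2$ otherwise. Consider the linear system
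$$\sum_{\phi\in\Phi}m_\phi(2a_\phi+b_\phi)\,\phi=0$$
in the unknowns $a_\phi$ and $b_\phi$. Since $\Phi=-\Phi$, it is solved by setting every unknown equal to $1$. Hence it has a positive integer solution that is generic in the following sense: every linear relation with integer coefficients in $[-4,4]$ that the solution satisfies is a rational combination of the equations of the system. In particular, the numbers $a_\phi$ and $b_\phi$ are all distinct.

Call the multiset $\{a_\phi,a_\phi,b_\phi\}$ a \emph{$\phi$-packet}. Let $\lambda$ be the union of $m_\phi$ such packets for each $\phi\in\Phi$. For $\beta\in V^\pm$, let $P(\beta)$ consist of $\frac{m_\phi}{2}(1+\phi\cdot\beta)$ of the $\phi$-packets for each $\phi$. Then $\|P(\beta)\|=n/2$, and the complement of $P(\beta)$ in $\lambda$ is $P(-\beta)$.

\begin{lemma}
\label{lemma_roots}
For every resonance of $\lambda$ there is a unique $\alpha\in\Z^V$ such that the resonance consists of $\frac{m_\phi}{2}\phi\cdot\alpha$ of the $\phi$-packets for each $\phi$. Moreover, $|\phi\cdot\alpha|\leq2$ for all $\phi\in\Phi$, and the $\ell_1$-norm of $\alpha$ is $0$ or $2$.
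\end{lemma}
\begin{proof}
Genericity gives such a vector $\alpha\in\Q^V$, and it is unique since $\Phi$ spans $\Q^V$. Looking at the multiplicity of $b_\phi$, we see that $\frac{m_\phi}{2}\phi\cdot\alpha$ is an integer of absolute value at most $m_\phi$. So $\phi\cdot\alpha$ is an integer in $[-2,2]$, and it is even when $\phi$ is full. Replacing one entry of a full vector by zero shows that $\alpha\in\Z^V$. Choosing a full $\phi$ with the same signs as $\alpha$ gives the norm.
\end{proof}

Fix $p\geq0$. By a \emph{tuple} we mean a list $\bP=(P_0,\ldots,P_p)$ of multisets of part sizes with equal sums. Tuples are added and compared componentwise. We identify a multiset $G$ with the tuple $(G,\ldots,G)$, and write $\bm=(\lambda,\ldots,\lambda)$. A tuple is \emph{reduced} if no size occurs in all of its entries. Every tuple is uniquely the sum of a multiset, its \emph{common part}, and a reduced tuple.

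Let $\bR\leq\bm$ be reduced. Let $\alpha_i$ be the vector attached to the resonance $R_i-R_0$, and put $F=\{\alpha_0,\ldots,\alpha_p\}$. Since $\bR$ is reduced, each $R_i$ is a union of packets, and its number of $\phi$-packets is
\begin{equation}
\frac{m_\phi}{2}\Big(\phi\cdot\alpha_i-\min_{\alpha\in F}\phi\cdot\alpha\Big).
\label{equation_packets}
\end{equation}

\begin{lemma}
\label{lemma_reduced}
The ways to write $\bm$ as an ordered sum of non-zero reduced tuples are exactly
$$\bm=(P(\beta_0),\ldots,P(\beta_p))+(P(-\beta_0),\ldots,P(-\beta_p)),$$
where $\{\beta_0,\ldots,\beta_p\}\subseteq V^\pm$ is not a face of $K^{(2)}$.
\end{lemma}
\begin{proof}
A set $W\subseteq V^\pm$ is a face of $K^{(2)}$ exactly when some $\phi\in\Phi$ is non-negative on $W$. Since $\Phi=-\Phi$, it is a non-face exactly when every $\phi\in\Phi$ takes both values $\pm1$ on $W$. This shows that the displayed tuples are reduced.

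Conversely, let $\bm=\bR_1+\cdots+\bR_h$ with non-zero reduced summands, and let $F_1,\ldots,F_h$ be the associated sets. Each contains $0$ and has at least two points. Any two points of $F_b$ have $\ell_1$-distance $2$. Let $w_b(\phi)\leq2$ be the difference between the maximum and the minimum of $\phi$ on $F_b$. Summing~\eqref{equation_packets} over $b$ with $i=0$ gives $\sum_b\min_{F_b}\phi=-2$. Combining this with the same identity for $-\phi$, we obtain
\begin{equation}
w_1(\phi)+\cdots+w_h(\phi)=4\qquad\text{for all }\phi\in\Phi.
\label{equation_width}
\end{equation}
The average of $w_b$ over the full vectors is at least $1$, so $h\leq4$.

Call $F_b$ \emph{large} if at least four coordinates are non-constant on it. A non-zero point of $F_b$ is a sum of two elements of $V^\pm$, and any two such points share a summand, since they have distance $2$. A family of pairwise intersecting sets of size at most two either has a common element or is a triangle. A triangle involves only three coordinates. So a large set has the form $x+W$, where $x\in\Z^V$ and $W\subseteq V^\pm$ involves at least four coordinates. A random full vector is constant on $W$ with probability at most $1/8$. Thus the average of $w_b$ is at least $7/4$ when $F_b$ is large.

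Suppose that at most one $F_b$ is large. The others involve at most $12$ coordinates altogether, so some $\phi\in\Phi$ vanishes on all these coordinates. For this $\phi$ the sum in~\eqref{equation_width} is at most $2$, a contradiction. Hence two of the sets are large. A third set would raise the average of the sum to at least $9/2$, so $h=2$.

Now $w_1(\phi)=2$ for all $\phi$. Writing $F_1=x+W$, we see that every $\phi$ takes both values $\pm1$ on $W$, so $W$ is a non-face. By~\eqref{equation_packets}, the entries of $\bR_1$ are the multisets $P(\alpha_i-x)$.
\end{proof}

Let $X_p$ be the order complex of the poset of tuples strictly between $0$ and $\bm$. Its faces are the ordered sums $\bm=\bP_1+\cdots+\bP_h$ of non-zero tuples, with $h=1$ giving the empty face.

\begin{lemma}
\label{lemma_acyclic}
The complex $X_p$ is the disjoint union of an acyclic complex and the isolated vertices listed in Lemma~\ref{lemma_reduced}.
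\end{lemma}
\begin{proof}
For a face, let $G$ be the sum of the common parts of $\bP_1,\ldots,\bP_h$. Merging two summands can only increase $G$. So the faces with $G\neq0$ form a subcomplex $X'_p$. The remaining faces are the vertices of Lemma~\ref{lemma_reduced}, which are therefore isolated.

Filter the augmented chain complex of $X'_p$ by $\|G\|$. In the associated graded complex two summands merge only when the sum of their reduced parts is reduced. Let $A$ be the algebra spanned by the reduced tuples, in which a product is the sum if that sum is reduced, and is zero otherwise. Let $\Z[x]$ be the polynomial ring with one variable for each part size. The graded piece belonging to $G$ is the part of degree $(G,\bm-G)$ of the normalized bar complex of $\Z[x]\otimes A$.

By the Eilenberg--Zilber theorem, this piece is homotopy equivalent to the tensor product of the bar complex of $\Z[x]$ in degree $G$ and the bar complex of $A$ in degree $\bm-G$. The first factor is the augmented chain complex of $\triangle(\Sub(G))$. If the piece is non-zero, then $G$ is a non-empty union of packets by~\eqref{equation_packets}. So $G$ has a repeated part, and the first factor is contractible by Lemma~\ref{lemma_sub}. Hence $X'_p$ is acyclic.
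\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_exact}]
For a non-empty set $L$, let $E(L)$ be the simplicial set whose $p$-simplices are all $(p+1)$-tuples in $L$. It is contractible. Regard the order complexes $X_p$ as simplicial sets, and likewise $\Delta_\lambda$, with its vertices ordered as integers. Then $X_p$ is the $(p+1)$-fold fiber product of $X_0=\triangle(\Sub(\lambda))$ over $\Delta_\lambda$. These products form a bisimplicial set $X_\bullet$. Its fiber over a simplex of $\Delta_\lambda$ is $E(L)$, where $L$ is the non-empty set of lifts of that simplex. By the realization lemma for bisimplicial sets, $|X_\bullet|\simeq\Delta_\lambda$.

By Lemma~\ref{lemma_acyclic}, the map from $X_p$ to its set of components $\pi_0X_p$ is a homology isomorphism for each $p$. Hence so is the map $|X_\bullet|\to|\pi_0X_\bullet|$. By the same lemma, $\pi_0X_\bullet$ is the quotient of $E(V^\pm)$ by the tuples that span a face of $K^{(2)}$. These tuples form a simplicial set homotopy equivalent to $K^{(2)}$. Thus $|\pi_0X_\bullet|\simeq\Sigma K^{(2)}\simeq\Sigma^{|V|+1}K$.

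This last space is simply connected. So $H_1(\Delta_\lambda)=0$, and $\Delta_\lambda$ is simply connected by Lemma~\ref{lemma_cyclic}. Whitehead's theorem now gives $\Delta_\lambda\simeq\Sigma^{|V|+1}K$.
\end{proof}

\section{Polynomials with multiple roots}
\label{section_polynomials}

Identify a monic complex polynomial with its divisor of roots. For a partition $\mu$, Arnold's stratum $\Pol_\mu$ consists of the divisors $\sum_i\mu_i[x_i]$, where the points $x_i\in\C$ need not be distinct. We write $Y^+$ for the one-point compactification of a space $Y$.

\begin{theorem}
\label{theorem_Arnold}
Let $\lambda$ be the partition constructed from $K$ in Theorem~\ref{theorem_main}, and let $\mu$ be any extension of $\lambda$. Then a suspension of $K$ is a homotopy retract of $\Pol_\mu^+$.
\end{theorem}
\begin{proof}
Write $\mu=\nu\cup s\lambda$, where $\nu$ has parts $\nu_1,\ldots,\nu_l$. We keep the notation of Section~\ref{section_main}, except that now $c_i=sD(M+j_i)$.

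Let $C\subseteq\R^k$ be the union, over $z\in Z$, of the orthants where $t_i\geq0$ if $z_i=1$ and $t_i\leq0$ if $z_i=0$. By Proposition~\ref{proposition_subset_sum}(ii), it is the open cone over a complex homotopy equivalent to $\Sigma^2K$. Let $T=\prod_e\Sym^{n_e}(\C)\cong\C^l$, where $n_e$ is the multiplicity of $e$ in $\nu$. Put $Y=\C^k\times C\times T$, so that $Y^+\simeq\Sigma^{2k+2l+3}K$.

Define a proper map $f:Y\to\Pol_\mu$ by
$$
f(x,t,\tau)=\sum_{i=1}^k\left((c_i-e_i)\left[x_i-\frac{e_i|t_i|}{c_i}\right]+e_i\left[x_i+\frac{(c_i-e_i)|t_i|}{c_i}\right]\right)+\sum_e e\,\tau_e,
$$
where $e_i=s(M+1)$ if $t_i>0$, $e_i=sM$ if $t_i<0$, and $e_i=0$ if $t_i=0$. The $i$th summand has center of mass $x_i$ and diameter $|t_i|$. It is obtained by splitting off at most one part from $sP^{z_i}_{j_i}$, where $z\in Z$ is any vector whose orthant contains $t$. We call its first term the $i$th \emph{heavy piece}.

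Choose distinct points $y_1,\ldots,y_k,y'_1,\ldots,y'_l$ in $\C$, and let $\Omega=\sum_ic_i[y_i]+\sum_h\nu_h[y'_h]$. Let $o=(y,0,y')$ be the corresponding point of $Y$.

We claim that $f^{-1}(\Omega)=\{o\}$. An equality $f(x,t,\tau)=\Omega$ determines a packing of $\mu$ into $\vec{\nu}\circ\vec{c}$. By Lemmas~\ref{lemma_extension} and~\ref{lemma_two_options}, we have $\tau=y'$, and each point $y_i$ receives exactly $D$ parts of $s\lambda$. A heavy piece has at least $D-1$ parts and $D\geq3$. So each $y_i$ receives exactly one heavy piece and at most one further part. If the $i$th heavy piece lies at $y_{i'}$, it follows that $|c_i-c_{i'}|\leq s$. Since the $j_i$ are distinct, this forces $i'=i$. Thus $c_ix_i=c_iy_i+e_i|t_i|$ for all $i$. Comparing the centers of mass of the two divisors gives $\sum_ie_i|t_i|=0$. Hence $t=0$ and $x=y$, proving the claim.

For small $\delta>0$, let $U_\delta\subseteq\Pol_\mu$ consist of the divisors that split into clusters, one for each point of $\Omega$, as follows. The degree of each cluster is the multiplicity of its point, its center of mass is at distance less than $\delta$ from that point, and its diameter is less than $\delta$. The sets $U_\delta$ form a basis of open neighborhoods of $\Omega$. Let $Y_\delta\subseteq Y$ be the neighborhood of $o$ where $|x_i-y_i|<\delta$, $|t_i|<\delta$, and the points of $\tau$ are at distance less than $\delta$ from the corresponding $y'_h$.

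A divisor in $U_\delta$ also comes from a packing into $\vec{\nu}\circ\vec{c}$. So its cluster near $y'_h$ is a single point, and for some $z\in Z$ the multiplicities of the cluster near $y_i$ are a coarsening of $sP^{z_i}_{j_i}$. Define $g:U_\delta\to Y_\delta$ as follows. Let $\tau$ record the single points, let $x_i$ be the center of mass of the cluster near $y_i$, and let $t_i$ be its diameter, with sign $+$ if $z_i=1$ and sign $-$ if $z_i=0$. By Lemma~\ref{lemma_two_options}, the value $z_i$ is determined by the cluster unless its diameter is zero. So $g$ is well defined. It is continuous on each of the finitely many closed sets given by a choice of $z$, and hence on $U_\delta$. It is proper, and $g\circ f$ is the identity on $Y_\delta$.

Fix a small $\delta_0$. Since $f$ is proper and $f^{-1}(\Omega)=\{o\}$, we have $f^{-1}(U_\delta)\subseteq Y_{\delta_0}$ for all small enough $\delta$. As $g\circ f$ is the identity on $Y_{\delta_0}$, it follows that $f^{-1}(U_\delta)=Y_\delta$. Therefore the composite
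$$Y^+\xrightarrow{\;f\;}\Pol_\mu^+\longrightarrow U_\delta^+\xrightarrow{\;g\;}Y_\delta^+$$
is the map collapsing the complement of $Y_\delta$. It is the smash product of the collapse of a sphere onto an open ball with a radial collapse of $C^+$. Both are homotopy equivalences, so $Y^+$ is a homotopy retract of $\Pol_\mu^+$.
\end{proof}

\begin{corollary}
For every complex $K$, a suspension of $K$ is a homotopy retract of $\Pol_\mu^+$ for some $\mu$ with four distinct part sizes, and also for almost all $\mu$. In particular, for almost all $\mu$ the reduced rational homology of $\Pol_\mu^+$ is not concentrated in a single degree.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{theorem_Arnold} with Lemma~\ref{lemma_random}. For the last statement take $K=S^1\vee S^2$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{theorem_main} and~\ref{theorem_rank_one} give a sharp threshold in terms of the resonance rank. In terms of the number of part sizes, one case remains open. Does Bj\"orner's conjecture hold for all partitions with three distinct part sizes?

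We have not tried to minimize the counterexample in Proposition~\ref{proposition_staircase}. What is the smallest $n$ for which an orbit arrangement in $\R^n$ has torsion in the cohomology of its complement?

The partitions in Theorem~\ref{theorem_exact} have many distinct part sizes. Does a bounded number suffice? Also, which simply connected homotopy types occur as $\Delta_\lambda$ without any suspension?

Lastly, the proof of Proposition~\ref{proposition_complement} works for the orbit of a flat in any finite Coxeter group. For which orbits in the exceptional groups does the complement have torsion-free cohomology?

\end{document}
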